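# The Glaz–Hamilton problem on non-Noetherian Cohen–Macaulay rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glaz and Hamilton listed five properties that a notion of Cohen–Macaulayness for arbitrary commutative rings should have. We give a definition that has all five and descends along every pure integral extension. We also prove Glaz's conjecture on rings of invariants, in full, for the existing definition of Hamilton and Marley. Finally, we exhibit a coherent regular local domain whose polynomial ring is not Cohen–Macaulay in their sense. Thus no strengthening of their definition has all five properties.

## 1. Introduction

Rings are commutative, except for one endomorphism ring in Section 4. Local rings need not be Noetherian. A ring is *regular* if its finitely generated ideals have finite projective dimension. A ring map $A\to R$ is *split* if it has an $A$-linear retraction, and *pure* if $N\to N\otimes_AR$ is injective for every $A$-module $N$. Split maps are pure.

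Glaz [G2, G3] asked for a definition of Cohen–Macaulay ring with properties (G1)–(G3) below, and Hamilton [Ha] added (H1) and (H2). We follow the formulation in [AT, §1].

- **(G1)** For Noetherian rings the definition is the usual one.
- **(G2)** Coherent regular rings are Cohen–Macaulay.
- **(G3)** If a group $G$ acts on a coherent regular ring $R$, and $R^G\subseteq R$ is module-finite and split, then $R^G$ is Cohen–Macaulay.
- **(H1)** $R$ is Cohen–Macaulay if and only if $R[X]$ is.
- **(H2)** $R$ is Cohen–Macaulay if and only if every $R_{\mathfrak p}$ is.

### Previous results

For a sequence $x=x_1,\dots,x_n$ in $R$, write $x^t=x_1^t,\dots,x_n^t$, and write $H^i_x$ for Čech cohomology. The sequence is *weakly proregular* if for each $s$ there is $t\ge s$ such that the maps of Koszul homology $H_i(x^t;R)\to H_i(x^s;R)$ vanish for all $i>0$. It is a *parameter sequence* if in addition $(x)\ne R$ and $H^n_x(R)_{\mathfrak p}\neq0$ for all primes $\mathfrak p\supseteq(x)$. It is a *strong* parameter sequence if all its initial segments are parameter sequences. We call $R$ **HM** if every strong parameter sequence is a regular sequence.

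- Hamilton and Marley [HM] introduced this notion. They proved (G1), (G2) and the "if" halves of (H1) and (H2). They obtained (G3) when $\dim R\le2$ and $G$ is finite of order invertible in $R$.
- Asgharzadeh and Tousi introduced the weaker *generalized HM* property. It tests only sequences that are weakly proregular on every finitely generated module. Their main theorem [AT, Theorem 1.2] gives (G1), (G2), the "if" half of (H2), and the property for $R[X_1,X_2,\dots]$ when $R$ is Noetherian and Cohen–Macaulay. It also gives descent from $R$ to $R^G$ when $G$ is finite, $|G|$ is invertible and $R$ is module-finite over $R^G$.
- Ando [A1] showed, using non-reduced rings, that HM satisfies neither (H1) nor (H2). Extending Kim and Walker [KW], he also proved that polynomial rings in finitely many variables over *stably* coherent rings of finite weak global dimension are HM.

The definitions in [AT, §3] and [A2] that compare depth with height fail (G2), because they exclude valuation domains of dimension two.

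### New results

We use Koszul grade, recalled in Section 2, and put $\operatorname{depth}R=\operatorname{grade}(\mathfrak m,R)$ for a local ring $(R,\mathfrak m)$. A domain is *absolutely integrally closed* if every monic polynomial over it is a product of linear factors.

**Definition.** A *test module* for a local ring $(R,\mathfrak m)$ consists of a local homomorphism $R\to B$ to an absolutely integrally closed local domain, and a $B$-module $M$ such that $IM\ne M$ for every finitely generated ideal $I\subseteq\mathfrak m$. Put
$$\dim^+R=\sup\{\operatorname{grade}(\mathfrak m,M): M\text{ is a test module for }R\}.$$
A ring $R$ is **CM⁺** if $\dim^+R_{\mathfrak p}\le\operatorname{depth}R_{\mathfrak p}$ for every prime $\mathfrak p$.

The definition uses Hochster's big Cohen–Macaulay modules [Ho] to measure dimension.

**Theorem A.** *The property CM⁺ satisfies (G1), (G2), (G3), (H1) and (H2). More precisely:*

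1. *A Noetherian ring is CM⁺ if and only if it is Cohen–Macaulay.*
2. *Coherent regular rings are CM⁺.*
3. *If $A\to R$ is pure and integral and $R$ is CM⁺, then $A$ is CM⁺.*
4. *For any set $\mathbf X$ of variables, $R$ is CM⁺ if and only if $R[\mathbf X]$ is. The property also ascends along flat finitely presented maps with Cohen–Macaulay fibres, and passes to filtered colimits with flat transition maps.*
5. *$R$ is CM⁺ if and only if every $R_{\mathfrak p}$ is.*

These statements correspond to the five parts of [AT, Theorem 1.2], and the last three are stronger. For example, (3) applies to $R^G\subseteq R$ for every finite $G$ of invertible order, with no finite generation hypothesis. This extends the theorem of Hochster and Eagon [HE] to all rings. Section 6 shows that (3), (4) and (5) all fail for the generalized HM property.

The next theorem involves no new definition.

**Theorem B.** *Let $A\subseteq R$ be module-finite and split, with $R$ coherent and regular. Then every localization of $A$ is HM. In particular, (G3) holds for the HM property, and hence for the generalized HM property.*

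There is no restriction on the dimension or the characteristic, and no group is needed.

**Theorem C.** *There is a coherent regular local domain $R$ of weak global dimension two such that $R[X]$ is not HM. Consequently, no property that implies HM satisfies both (G2) and (H1).*

So stable coherence cannot be weakened to coherence in Ando's theorem. It also follows that any solution of the Glaz–Hamilton problem must admit some rings that are not HM.

## 2. Grade

For $I=(x_1,\dots,x_n)$, let $\operatorname{grade}(I,M)$ be the least $i$ for which the Koszul cohomology $H^i(x;M)$ is nonzero, or $\infty$ if there is none. For an arbitrary ideal, take the supremum over its finitely generated subideals. This is the polynomial grade of [N]. We use the following standard facts; see [N, Chapter 5], [HM, §2] and [AT, §2 and Lemma 5.5].

**(P1)** Grade is monotone in $I$ and depends only on $\sqrt I$. If $M$ is a module over an $R$-algebra $S$, then $\operatorname{grade}(I,M)=\operatorname{grade}(IS,M)$.

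**(P2)** If $I$ has $n$ generators and $IM\neq M$, then $\operatorname{grade}(I,M)\le n$. If $y\in I$ is a nonzerodivisor on $M$, then $\operatorname{grade}(I,M)=\operatorname{grade}(I,M/yM)+1$.

**(P3)** Grade is unchanged by faithfully flat base change. If $R\to S$ is pure, then $\operatorname{grade}(I,S)\le\operatorname{grade}(I,R)$.

**(P4)** If $I$ is finitely generated, then $\operatorname{grade}(I,M)=\inf\{i:\operatorname{Ext}^i_R(R/I,M)\ne0\}$. By dimension shifting, $\operatorname{Ext}^i_R(N,M)=0$ whenever $IN=0$ and $i<\operatorname{grade}(I,M)$.

Localizations of coherent regular rings are coherent and regular. We also use the following.

**(P5)** A coherent regular local ring $R$ is a GCD domain, hence normal, and every finitely presented $R$-module $N$ has a finite free resolution [G1, §6.2]. The Auslander–Buchsbaum formula [N, Chapter 6, Theorem 2] gives $\operatorname{pd}N\le\operatorname{depth}R$.

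## 3. Proof of Theorem A

Part (5) is immediate from the definition.

Let $(R,\mathfrak m)\to(S,\mathfrak n)$ be a local map. Every test module for $S$ is a test module for $R$. There is a partial converse.

**(∗)** Suppose $\mathfrak n=\sqrt{\mathfrak mS}$. Let $(B,M)$ be a test module for $R$ such that $R\to B$ extends to a local map $S\to B$. Then $M$ is a test module for $S$, and $\operatorname{grade}(\mathfrak n,M)=\operatorname{grade}(\mathfrak m,M)$.

Indeed, each finitely generated $J\subseteq\mathfrak n$ has a power inside $IS$ for some finitely generated $I\subseteq\mathfrak m$, so $JM\ne M$. The equality of grades is (P1).

### Noetherian rings

To prove (1), we show that $\dim^+R=d$ for a Noetherian local ring $R$ of dimension $d$. Let $x$ be a system of parameters. Applying (P1) and (P2) to $(x)$ gives $\dim^+R\le d$.

Choose a quotient domain $D$ of $\widehat R$ of dimension $d$. Let $B$ be its integral closure in an algebraic closure of its fraction field. Then $B$ is the directed union of its module-finite $D$-subalgebras $S$. Each $S$ is a complete Noetherian local domain with system of parameters $x$. Hence $B$ is an absolutely integrally closed local domain.

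By the existence of big Cohen–Macaulay modules [Ho, An], each $S$ has a module $M_S$ on which $x$ is a regular sequence, with $xM_S\ne M_S$. Put
$$M=\varinjlim_S\ \prod_{S'\supseteq S}M_{S'},$$
where the transition maps are the projections. This is a $B$-module. Products and filtered colimits are exact and commute with reduction modulo finitely generated ideals. So $x$ is regular on $M$. Also $M/xM\ne0$, because a family of nonzero elements of the modules $M_{S'}/xM_{S'}$ survives in the colimit. Thus $M$ is a test module of grade $d$. ∎

### Coherent regular rings

To prove (2), let $(R,\mathfrak m)$ be coherent, regular and local. Let $M$ be a test module, and let $I\subseteq\mathfrak m$ be finitely generated. By (P2), $\operatorname{grade}(I,M)$ is finite. By (P4) and (P5),
$$\operatorname{grade}(I,M)\le\operatorname{pd}R/I\le\operatorname{depth}R.$$
Hence $\dim^+R\le\operatorname{depth}R$. ∎

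### Pure integral descent

The next lemma uses a standard purity criterion; compare [HH, §2].

**Lemma 3.1.** *If $(A,\mathfrak m)$ is local and $A\to C$ is pure, then $A\to C_{\mathfrak q}$ is pure for some prime $\mathfrak q$ lying over $\mathfrak m$.*

*Proof.* Let $E$ be the injective hull of $A/\mathfrak m$, and let $\varepsilon\in E$ be the image of $1$. Any nonzero element of any $A$-module is sent to $\varepsilon$ by some homomorphism to $E$. So an $A$-algebra $C'$ is pure if and only if $\varepsilon\otimes1\ne0$ in $E\otimes_AC'$.

Choose a prime $\mathfrak q$ of $C$ at which $\varepsilon\otimes1\in E\otimes_AC$ remains nonzero. Since $\mathfrak m$ kills this element, $\mathfrak q$ lies over $\mathfrak m$. ∎

*Proof of (3).* After localizing, assume that $(A,\mathfrak m)$ is local. Choose $\mathfrak q\subset R$ over $\mathfrak m$ with $A\to R_{\mathfrak q}$ pure. Incomparability gives $\mathfrak qR_{\mathfrak q}=\sqrt{\mathfrak mR_{\mathfrak q}}$. So $\operatorname{depth}R_{\mathfrak q}\le\operatorname{depth}A$ by (P1) and (P3).

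Let $(B,M)$ be a test module for $A$, and put $C=B\otimes_AR$. Apply Lemma 3.1 to the pure map $B\to B\otimes_AR_{\mathfrak q}$. We obtain a prime $\mathfrak N$ of $C$ over $\mathfrak m_B$ such that $B\to C_{\mathfrak N}$ is pure and $\mathfrak N\cap R\subseteq\mathfrak q$. Since $\mathfrak N\cap R$ lies over $\mathfrak m$, it equals $\mathfrak q$.

As $B\to C_{\mathfrak N}$ is injective, there is a prime $\mathfrak Q\subseteq\mathfrak N$ with $\mathfrak Q\cap B=0$. The domain $C/\mathfrak Q$ is an integral extension of $B$, so it equals $B$, and $\mathfrak N/\mathfrak Q=\mathfrak m_B$. Thus $A\to B$ extends to a local map $R_{\mathfrak q}\to B$. By (∗),
$$\operatorname{grade}(\mathfrak m,M)\le\dim^+R_{\mathfrak q}\le\operatorname{depth}R_{\mathfrak q}\le\operatorname{depth}A.$$
This proves (3). ∎

### Polynomial extensions

**Lemma 3.2.** *Let $(R,\mathfrak m)\to(S,\mathfrak n)$ be a local map with $\mathfrak n=\sqrt{\mathfrak mS+(f_1,\dots,f_e)}$. Then $\dim^+S\le\dim^+R+e$.*

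*Proof.* Let $(B,M)$ be a test module for $S$, and let $c>e$ be an integer with $\operatorname{grade}(\mathfrak n,M)\ge c$. By (P1) there is an ideal $I=(a_1,\dots,a_r)\subseteq\mathfrak m$ such that $J=IS+(f)$ has grade at least $c$ on $M$. Introduce variables $U_{ij},V_{ik}$ and put
$$y_i=\sum_jU_{ij}a_j+\sum_kV_{ik}f_k\qquad(1\le i\le c).$$
McCoy's theorem says that a polynomial whose coefficients generate $J$ is a nonzerodivisor on the polynomial extension of any module $N$ with $(0:_NJ)=0$ [N, Chapter 5, Theorem 7]. Applying this and (P2) repeatedly shows that each $y_i$ is a nonzerodivisor on $M[U,V]$ modulo its predecessors.

Let $S'$ be the localization of $S[U,V]$ at $\mathfrak nS[U,V]$, and put $M'=M\otimes_SS'$. Since $S'$ is faithfully flat over $S$, we have $J'M'\ne M'$ for all finitely generated $J'\subseteq\mathfrak n$. In particular $y$ is $M'$-regular, and hence $M'$-quasi-regular.

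The last $e$ rows of $(V_{ik})$ form an invertible matrix over $S'$. So an invertible linear change turns $y$ into a sequence $y'$ with $y'_1,\dots,y'_{c-e}\in IS'$. Such a change preserves quasi-regularity. A quasi-regular sequence is regular on the completion of the module along that sequence [BH, Theorem 8.5.1]. Hence $y'$ is regular on the $(y)$-adic completion $M''$ of $M'$, and
$$\operatorname{grade}(I,M'')\ge c-e.$$

The module $M''$ is a $B$-module. For finitely generated $I'$ with $I\subseteq I'\subseteq\mathfrak m$, it surjects onto $M'/(I'S+(f))M'\neq0$. So $I'M''\neq M''$, and $M''$ is a test module for $R$. Therefore $\dim^+R\ge c-e$. ∎

*Proof of (4).* **Ascent.** Let $R$ be CM⁺, and let $R\to S$ be flat and finitely presented with Cohen–Macaulay fibres. Let $\mathfrak q\subset S$ lie over $\mathfrak p$. Lift a system of parameters of $S_{\mathfrak q}/\mathfrak pS_{\mathfrak q}$ to $f_1,\dots,f_e\in S_{\mathfrak q}$.

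Since $f$ is regular on the fibre, it is regular on $S_{\mathfrak q}$, and $S_{\mathfrak q}/(f)$ is flat over $R_{\mathfrak p}$ [EGA, 11.3.8]. By (P1)–(P3) and Lemma 3.2,
$$\operatorname{depth}S_{\mathfrak q}\ge e+\operatorname{depth}R_{\mathfrak p}\ge e+\dim^+R_{\mathfrak p}\ge\dim^+S_{\mathfrak q}.$$

**Colimits.** After localizing, let $(S,\mathfrak n)=\varinjlim(S_i,\mathfrak n_i)$, where the transition maps are flat and local and each $S_i$ is CM⁺. Every finitely generated $J\subseteq\mathfrak n$ lies in some $\mathfrak n_iS$. For a test module $M$ for $S$, we then have
$$\operatorname{grade}(J,M)\le\operatorname{grade}(\mathfrak n_i,M)\le\operatorname{depth}S_i\le\operatorname{depth}S.$$
So CM⁺ passes to such colimits. Together with ascent, this shows that it passes from $R$ to $R[\mathbf X]$.

**Descent.** Let $(R,\mathfrak m,k)$ be local, and put $S=R[\mathbf X]_{\mathfrak mR[\mathbf X]}$. By (P3), $\operatorname{depth}S=\operatorname{depth}R$. It therefore suffices to show that $\dim^+R\le\dim^+S$.

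Let $(B,M)$ be a test module for $R$. Ultrapowers commute with Koszul cohomology and with reduction modulo finitely generated ideals. Hence any ultrapower $(B^*,M^*)$ is a test module for $R$ of the same grade.

The residue field of $B$ is algebraically closed, hence infinite. So it has ultrapowers of arbitrarily large cardinality [CK, §4.3]. Choose $B^*$ whose residue field has transcendence degree at least $|\mathbf X|$ over $k$. Send the variables to elements of $B^*$ whose residues are algebraically independent over $k$. This gives a local map $S\to B^*$, and (∗) yields $\operatorname{grade}(\mathfrak m,M)\le\dim^+S$. ∎

This proves Theorem A.

## 4. Proof of Theorem B

The difficulty is that weak proregularity on $A$ gives no direct control of Koszul homology on $R$. We transfer it instead to certain direct summands of quotients of $R$, which play the role of canonical modules.

**Lemma 4.1.**

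(a) *If $A\subseteq R$ is module-finite and split and $R$ is coherent, then $A$ is coherent.*

(b) *If $A$ is local and $A\to R_1\times\dots\times R_l$ is split, then some $A\to R_i$ is split.*

(c) *The henselization $R^h$ of a coherent regular local ring $R$ is coherent and regular, and has the same depth.*

*Proof.* (a) The $A$-module of relations on $a_1,\dots,a_n\in A$ is a direct summand of the module of relations over $R$. The latter is finitely generated over $R$, hence over $A$.

(b) Let $\rho$ be a retraction, and let $e_i$ be the idempotents of the product. Since $\sum\rho(e_i)=1$, some $\rho(e_i)$ is a unit. Then $\rho(e_i)^{-1}\rho|_{R_i}$ is a retraction.

(c) The ring $R^h$ is a filtered colimit, with flat transition maps, of localizations of finite free algebras $S=R[X]/(f)$. These are coherent, so $R^h$ is coherent [G1, Theorem 2.3.3].

Any finitely presented $R^h$-module has the form $N\otimes_SR^h$ for such an $S$ and a finitely presented $S$-module $N$. The module $N$ is finitely presented over $R$, so it has finite flat dimension over $R$. The same holds for $N\otimes_SR^h$, because $R^h$ is flat over $S$. So a sufficiently high syzygy over $R^h$ is finitely presented over $R^h$ and flat over $R$. As $R\to R^h$ is weakly étale, this syzygy is flat over $R^h$ [St, Tag 092C], hence free.

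The equality of depths follows from (P3). ∎

The next proof adapts Grothendieck's argument for the uniqueness of dualizing complexes.

**Lemma 4.2.** *Let $(A,\mathfrak m)$ be a coherent local domain. Let $R_1,R_2$ be coherent regular local rings that are module-finite and torsion-free over $A$. Then $\operatorname{depth}R_1=\operatorname{depth}R_2$.*

*Proof.* By symmetry, it suffices to assume that $d=\operatorname{depth}R_2$ is finite and prove $\operatorname{depth}R_1\le d$.

Each $R_i$ embeds in a finite free $A$-module, so it is finitely presented over $A$. Hence so is $S=R_1\otimes_AR_2$, and $S$ is coherent. An $S$-module is finitely presented over one of $A,R_1,R_2,S$ if and only if it is so over all of them.

In the derived category of $S$, put
$$W_i=\operatorname{RHom}_{R_i}(S,R_i),\qquad \Delta_i=\operatorname{RHom}_S(-,W_i)\simeq\operatorname{RHom}_{R_i}(-,R_i).$$
By (P5), both functors preserve bounded complexes with finitely presented cohomology. If such a complex $Y$ has cohomology in degrees $\ge j$, then $\Delta_2Y$ has cohomology in degrees $\le d-j$.

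Let $L=\Delta_2W_1$. Let $K$ be the fraction field of $A$, and put $K_i=R_i\otimes_AK$, which is a field. Then
$$L\otimes_AK\simeq\operatorname{Hom}_{K_2}\bigl(\operatorname{Hom}_{K_1}(K_1\otimes_KK_2,K_1),K_2\bigr)$$
is nonzero in degree zero. So the largest $a$ with $H^a(L)\ne0$ satisfies $a\ge0$.

We claim that the evaluation map
$$N\otimes_S^{\mathbf L}L\longrightarrow\Delta_2\Delta_1N$$
is an isomorphism for every finitely presented $S$-module $N$. The corresponding map is an isomorphism for perfect complexes. For each $j$, truncating a free resolution gives a triangle $F\to N\to N'[j]$ with $F$ perfect and $N'$ finitely presented. The complexes $N'[j]\otimes^{\mathbf L}_SL$ and $\Delta_2\Delta_1(N'[j])$ have cohomology in degrees $\le a-j$ and $\le d-j$, respectively. Letting $j$ grow proves the claim.

Now let $I\subseteq\mathfrak m$ be finitely generated. Put $e=\operatorname{grade}(I,R_1)$ and $N=S/IS$. By (P4), $\Delta_1N$ has cohomology in degrees $\ge e$, so $\Delta_2\Delta_1N$ has cohomology in degrees $\le d-e$. On the other hand, Nakayama's lemma gives
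$$H^a(N\otimes_S^{\mathbf L}L)=H^a(L)/IH^a(L)\ne0.$$
Thus $0\le a\le d-e$, so $e\le d$. Since $\operatorname{depth}R_1=\operatorname{grade}(\mathfrak m,R_1)$, the lemma follows. ∎

**Lemma 4.3.** *Let $C$ be a coherent henselian local ring, and let $C\to D$ be split, with $D$ local and finitely presented as a $C$-module. Assume that $\operatorname{Ext}^1_D(N,D)=0$ for all finitely presented $D$-modules $N$. Then the $C$-module $D$ has a faithful direct summand $\omega$ such that, for $b\in C$ and $v\in\omega$,*
$$(0:_Cb)\,v=0\quad\Longrightarrow\quad v\in b\omega.\tag{4.1}$$

*Proof.* **Step 1: a flat module.** The ring $D$ is coherent. We recall the standard proof that injective $D$-modules are flat. Write $(-)^\vee=\operatorname{Hom}_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. For finitely presented $N$,
$$\operatorname{Tor}_1^D(N,D^\vee)=\operatorname{Ext}^1_D(N,D)^\vee=0.$$
So $D^\vee$ is flat. Every injective module is a summand of a product of copies of $D^\vee$, and products of flat modules over a coherent ring are flat.

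Embed $D$ in an injective $C$-module $E$, and put $P=\operatorname{Hom}_C(D,E)$. This is an injective, hence flat, $D$-module. The map $D\to P$ sending $d$ to $(d'\mapsto dd')$ is injective, and it is pure by the hypothesis on $\operatorname{Ext}^1$. Hence $P\ne\mathfrak m_DP$, and so $P\ne\mathfrak m_CP$.

**Step 2: the endomorphism ring.** Let $\Lambda=\operatorname{End}_C(D)$. By coherence it is a module-finite $C$-algebra. It contains $D$, and composition makes $P$ a right $\Lambda$-module.

Consider the $C$-modules $X$ for which $\operatorname{Hom}_C(D,X)$ is flat over $\Lambda$ and the evaluation map $\operatorname{Hom}_C(D,X)\otimes_\Lambda D\to X$ is bijective. This class contains every $D^r$. It is closed under summands and, as $D$ is finitely presented, under filtered colimits. By Lazard's theorem it contains $P$. Since $C\to D$ is split, $E$ is a summand of $P$, so the class contains $E$. Therefore
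$$P\text{ is flat over }\Lambda,\qquad P\otimes_\Lambda D\cong E.$$

**Step 3: an idempotent.** Let $J$ be the Jacobson radical of $\Lambda$. The ring $\Lambda/J$ is semisimple, and a power of $J$ lies in $\mathfrak m_C\Lambda$. Hence $P/PJ\ne0$.

Idempotents lift from $\Lambda/J$ to $\Lambda$. Indeed, $C$ is henselian, so $C[\lambda]$ is a finite product of local rings for each $\lambda\in\Lambda$. Choosing a simple submodule of $P/PJ$, we obtain a nonzero idempotent $e\in\Lambda$ and a map $\alpha:e\Lambda\to P$ that is injective modulo $J$.

By Lazard's theorem, write $P=\varinjlim F_i$ with $F_i$ finite free over $\Lambda$. After passing to a cofinal set of indices, $\alpha$ is the colimit of compatible maps $\alpha_i:e\Lambda\to F_i$. Each $\alpha_i$ is injective modulo $J$, hence split modulo $J$. Lift a retraction to $\beta_i:F_i\to e\Lambda$. Then $\beta_i\alpha_i\in e\Lambda e$ is congruent to the identity modulo the radical $eJe$, so it is invertible. Thus $\alpha$ is a filtered colimit of split injections.

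**Step 4: the summand.** Put $\omega=eD$. Tensoring $\alpha$ with $D$ over $\Lambda$ gives a pure embedding of $C$-modules $\omega\to E$. If $(0:_Cb)v=0$, then injectivity of $E$ gives $v\in bE$, and purity gives $v\in b\omega$. This proves (4.1).

Restricting $\alpha$ to $D$ shows that $\operatorname{Hom}_C(D,\omega)=e\Lambda$ is a pure submodule of the flat $D$-module $P$. So it is flat. It is also finitely presented and nonzero, hence free of positive rank over $D$. Any element of $C$ that kills $\omega$ therefore kills $D$, and is zero. ∎

The next lemma is a consequence of a theorem of Gruson; see [V]. We include a proof.

**Lemma 4.4.** *If $M$ is a finitely generated faithful $C$-module and $H\otimes_CM=0$, then $H=0$.*

*Proof.* Put $N=H^\vee$, so that $\operatorname{Hom}_C(M,N)=0$. Suppose $N\ne0$. Write $M=C^r/K$, and let $I_j$ be the ideal generated by the $j\times j$ minors of matrices with rows in $K$. Then $I_0=C$ and $I_r\subseteq\operatorname{ann}M=0$. Choose $j<r$ with $I_jN\ne0$ and $I_{j+1}N=0$.

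Choose $j$ rows in $K$, a set of $j+1$ columns, and an element $\nu\in N$ not killed by some maximal minor of the resulting $j\times(j+1)$ matrix. For $w\in C^r$, let $\delta(w)$ be the determinant obtained by appending the corresponding entries of $w$ as a last row. Then $w\mapsto\delta(w)\nu$ is a nonzero map $C^r\to N$ that kills $K$. This is a contradiction. ∎

**Proposition 4.5.** *Let $A$ be a coherent henselian local ring. Let $A\to R$ be split, where $R$ is a coherent regular local ring of finite depth $g$ that is finitely presented as an $A$-module. Let $y=y_1,\dots,y_g\in\mathfrak m_A$ be an $R$-regular sequence, and let $z\in A$. If $x=(y,z)$ is weakly proregular on $A$, then $H^{g+1}_x(A)=0$.*

*Proof.* Put $\pi=y_1\cdots y_g$. The sequence $y$ is regular on $R$ and on its summand $A$. In both rings we have the standard identity
$$(y^T):\pi^{T-t}=(y^t)\qquad(T\ge t).\tag{4.2}$$
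To see this, note that multiplication by $(Y_1\cdots Y_g)^{T-t}$ embeds $\mathbb Z[Y]/(Y^t)$ in $\mathbb Z[Y]/(Y^T)$. The cokernel has a finite filtration by copies of $\mathbb Z[Y]/(Y)$. Since the Koszul complex on $y$ is acyclic, the map stays injective after the base change $Y\mapsto y$.

For $T\ge1$, put $A_T=A/(y^T)$ and $R_T=R/(y^T)$. For a finitely presented $R_T$-module $N$, Rees's isomorphism and (P5) give
$$\operatorname{Ext}^1_{R_T}(N,R_T)\cong\operatorname{Ext}^{g+1}_R(N,R)=0.$$
So Lemma 4.3 provides a faithful $A_T$-summand $\omega_T$ of $R_T$ satisfying (4.1).

Fix $s\ge1$, and choose $t\ge s$ such that $H_1(x^t;A)\to H_1(x^s;A)$ is zero. Looking at the last coordinate of a Koszul cycle gives, for $a\in A$,
$$az^t\in(y^t)A\quad\Longrightarrow\quad az^{t-s}\in(y^s)A.\tag{4.3}$$
We claim that
$$(\pi z)^{t-s}\omega_T\subseteq(x^t)\,\omega_T\qquad\text{for all }T\ge t.\tag{4.4}$$

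Put $b=z^t\pi^{T-t}$. If $a\in A$ and $ab\in(y^T)A$, then (4.2) and (4.3) give $az^{t-s}\in(y^s)A$. Hence $az^{t-s}\pi^{T-s}\in(y^T)A$. In other words, $(0:_{A_T}b)$ kills $z^{t-s}\pi^{T-s}$.

Let $w\in\omega_T$. By (4.1), there is $w'\in\omega_T$ with $z^{t-s}\pi^{T-s}w=bw'$. That is,
$$\pi^{T-t}\bigl((\pi z)^{t-s}w-z^tw'\bigr)=0.$$
By (4.2) for $R$, the element in parentheses lies in $(y^t)R_T\cap\omega_T=(y^t)\omega_T$. This proves (4.4).

Now put
$$\widetilde A=\prod_TA_T\Big/\bigoplus_TA_T,\qquad\widetilde\omega=\prod_T\omega_T\Big/\bigoplus_T\omega_T.$$
Each $\omega_T$ is a quotient of the $A$-module $R$, so its number of generators is bounded independently of $T$. Hence $\widetilde\omega$ is finitely generated over $\widetilde A$. It is faithful because every $\omega_T$ is.

For any $A$-module $M$, we have $H^{g+1}_x(M)=\varinjlim_sM/(x^s)M$, where the transition maps are multiplication by $(\pi z)^{t-s}$. So (4.4) gives
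$$H^{g+1}_x(\widetilde A)\otimes_{\widetilde A}\widetilde\omega=H^{g+1}_x(\widetilde\omega)=0.$$
By Lemma 4.4, $H^{g+1}_x(\widetilde A)=0$. Thus for every $s$ there is $t\ge s$ with $(\pi z)^{t-s}\in(x^t)\widetilde A$. Reading this in one sufficiently large coordinate $T\ge t$ gives
$$(\pi z)^{t-s}\in(x^t)A+(y^T)A=(x^t)A.$$
Hence $H^{g+1}_x(A)=0$. ∎

*Proof of Theorem B.* The hypotheses pass to localizations of $A$. So it suffices to show that a strong parameter sequence $x_1,\dots,x_n$ on $A$ is regular. Whether $x_i$ is a nonzerodivisor modulo its predecessors can be checked at the primes containing $x_1,\dots,x_i$. At such a prime, $x_1,\dots,x_i$ is still a strong parameter sequence. We may therefore assume that $A$ is local.

Then $R$ is semilocal, and its local rings are normal domains by (P5). So $R$ is a finite product of normal domains. By Lemma 4.1(b), we may replace $R$ by one factor. Since $bR\cap A=bA$ for all $b\in A$, the ring $A$ is also a normal domain. Moreover, $R$ embeds in a finite free $A$-module.

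As $A$ is a summand of $R$, it suffices to prove that the sequence is $R$-regular. Suppose it is not. Choose $g<n$ such that $y=x_1,\dots,x_g$ is $R$-regular and $z=x_{g+1}$ kills a nonzero element $w\in R/(y)$.

Let $\mathfrak q$ be a prime minimal over $\operatorname{ann}_Rw$. It contains $(y,z)$. Every finitely generated ideal in $\mathfrak qR_{\mathfrak q}$ has a power killing $w/1\ne0$. So $R_{\mathfrak q}/(y)$ has depth zero, and $\operatorname{depth}R_{\mathfrak q}=g$.

Put $\mathfrak p=\mathfrak q\cap A$ and $A'=(A_{\mathfrak p})^h$. Then $A'$ is a normal domain, and $R\otimes_AA'$ is the product of the henselizations of $R$ at the primes over $\mathfrak p$ [EGA, 18.6.8 and 18.6.9]. These factors are coherent and regular by Lemma 4.1(c). By flatness, they embed in finite free $A'$-modules.

By Lemma 4.1(b), $A'\to R_1$ is split for some factor $R_1$. So $A'$ is coherent by Lemma 4.1(a), and $R_1$ is a finitely presented $A'$-module. Apply Lemma 4.2 to $R_1$ and the factor $R_2=(R_{\mathfrak q})^h$. It gives $\operatorname{depth}R_1=g$.

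By flatness, $y$ is $R_1$-regular and $(y,z)$ is weakly proregular on $A'$. Proposition 4.5 gives $H^{g+1}_{(y,z)}(A')=0$. Faithful flatness then gives $H^{g+1}_{(y,z)}(A)_{\mathfrak p}=0$. This is impossible, since $(y,z)$ is a parameter sequence contained in $\mathfrak p$. ∎

## 5. Proof of Theorem C

The ring we use is a local version of Soublin's example of a coherent ring with non-coherent polynomial ring [So].

Let $k$ be a field and $O=k[[s,t]]$. Let $R$ be the ultrapower of $O$ along a nonprincipal ultrafilter on the positive integers $N$. It is a local domain with maximal ideal $\mathfrak m=(s,t)R$.

The kernel of any linear map $O^n\to O$ is free of rank at most $n$. Taking ultraproducts shows that the same holds for any linear map $R^n\to R$. So $R$ is coherent and regular, of weak global dimension at most two. Equality holds because $s,t$ is a regular sequence.

Put
$$u=(s^N)_N\in R,\qquad v=(t^N)_N\in R,\qquad f=sX-t\in R[X].$$
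We show that $u,v,f$ is a strong parameter sequence on $R[X]$ that is not regular. It generates an ideal inside $\mathfrak mR[X]$, which is proper. The sequence $u,v$ is regular, hence a strong parameter sequence [HM, Proposition 3.3(f)].

**The sequence is not regular.** The element $w=((st)^{N-1})_N$ is not in $(u,v)$, whereas $sw$ and $tw$ are. Hence $fw\in(u,v)R[X]$.

**The sequence is weakly proregular.** Put $D_m=R/(u^m,v^m)$. Since $u^m,v^m$ is regular, the Koszul homology of $u^m,v^m,f^m$ vanishes in degrees at least two. In degree one it is $(0:_{D_m[X]}f^m)$. The transition from level $m+1$ to level $m$ is reduction to $D_m[X]$, followed by multiplication by $f$.

Let $h\in D_{m+1}[X]$ be killed by $f^{m+1}$. Once $s$ is inverted, $f$ has unit leading coefficient and is a nonzerodivisor. So $s^jh=0$ for some integer $j$. If $(c_N)_N$ represents a coefficient of $h$, then for almost all $N$ we have $N\ge j$ and
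$$c_N\in\bigl(s^{(m+1)N},t^{(m+1)N}\bigr):s^j=\bigl(s^{(m+1)N-j},t^{(m+1)N}\bigr)\subseteq\bigl(s^{mN},t^{mN}\bigr).$$
Thus $h$ reduces to zero in $D_m[X]$, and the transition map vanishes.

**The top Čech cohomology is nonzero at every prime $\mathfrak P\supseteq(u,v,f)$.** If $s\notin\mathfrak P$, then $u,v,f$ is a regular sequence in $R[X]_{\mathfrak P}$. So $H^3_{u,v,f}(R[X])_{\mathfrak P}\ne0$.

If $s\in\mathfrak P$, then $t\in\mathfrak P$, so $\mathfrak P\supseteq\mathfrak mR[X]$. Let $K$ be the ultrapower of $k$. Taking the class of each power series coefficient separately defines a local homomorphism $R\to K[[s,t]]$. It fixes $s,t$ and kills $u,v$.

Let $\mathfrak Q\subset R[X]$ be the preimage of the prime ideal $(sX-t)$ of the factorial ring $K[[s,t]][X]$. Then
$$(u,v,f)\subseteq\mathfrak Q\subseteq\mathfrak mR[X]\subseteq\mathfrak P,\qquad s\notin\mathfrak Q.$$
By the first case, $H^3_{u,v,f}(R[X])$ is nonzero at $\mathfrak Q$. It is therefore nonzero at $\mathfrak P$.

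So $R[X]$ is not HM. Any property satisfying (G2) and (H1) holds for $R[X]$, and hence cannot imply HM. ∎

## 6. Comparison with the generalized HM property

We show that parts (3)–(5) of Theorem A fail for the notion used in [AT, Theorem 1.2].

Let $(A,\mathfrak m)$ be a local ring essentially of finite type over $\mathbb Q$ that is not Cohen–Macaulay. By (G1), it is not generalized HM. We use two elementary facts.

- If an element $x$ is weakly proregular on a module, then a fixed power of $x$ kills all the $x$-power torsion in that module.
- If $x^b\in(x^{b+1})$ for some $b$, then $x$ is not a parameter sequence of length one. Indeed, it is nilpotent in the localization at every prime containing it.

**Failure of (3).** As in [A1], we use a trivial extension with no parameters. Let
$$R=A\ltimes\bigoplus_{a\in A,\ j\ge1}A/a^jA.$$
If $x=(a,\mu)$ is weakly proregular on $R$, then $a^b\in a^{b+1}A$ for some $b$. So $x$ is a unit or is nilpotent. Thus $R$ has no nonempty strong parameter sequence, and it is both HM and generalized HM. But the involution $(a,\mu)\mapsto(a,-\mu)$ has ring of invariants $A$, and $A\subseteq R$ is split and integral.

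**Failure of (4) and (5).** Let $T=A[X_1,X_2,\dots]$, and take $x\in T_0=A[X_1,\dots,X_l]$. Suppose $x$ is weakly proregular on the cyclic module $T/(x^jX_j:j>l)$. Then one power $x^b$ kills the classes of all $X_j$ with $j>l$. Comparing coefficients of $X_j$ gives $x^b\in x^jT_0$ for all $j>l$. So $x$ is not a parameter, and $T$ is vacuously generalized HM, although $A$ is not.

Finally, $T_{\mathfrak mT}$ is a localization of $A\otimes_{\mathbb Q}\mathbb Q(X_1,X_2,\dots)$, so it is Noetherian. It is faithfully flat over $A$, so it is not Cohen–Macaulay. Hence the generalized HM property does not pass to localizations.
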